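\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Master equations with singular kernels]{A criterion for weak Harnack inequalities and H\"older estimates for master equations with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider master equations in nondivergence form whose space-time kernels are measures depending arbitrarily on the point. For every closed, scale invariant class of elliptic kernels, we prove that the weak Harnack inequality is equivalent to a qualitative condition: a supersolution that is finite at one point is finite on a set of positive measure. The inequality is also stable under small perturbations of the kernels in the weak topology. We verify the condition for sums of an arbitrary self-similar measure and a rough density. This extends the H\"older estimate of Caffarelli and Silvestre to singular kernels, including those of L\'evy walks. Finally, we show that the full Harnack inequality fails in the Caffarelli--Silvestre class, which answers a question of Biswas, De Le\'on-Contreras and Stinga, and we give a condition on the kernel that restores it.
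\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the interior regularity of solutions to the master equation
\begin{equation}\label{master}
\int_{\HH}\big(u(t,x)-u(t-\tau,x-y)\big)\,\nu_{t,x}(d\tau,dy)=f(t,x),
\end{equation}
where $\HH=([0,\infty)\times\R^n)\setminus\{0\}$ and $n\ge1$. The kernel $\nu_{t,x}$ is a nonnegative measure, even in $y$. It may be singular, and no regularity in $(t,x)$ is assumed.

Equation \eqref{master} describes a random walk in which the waiting time $\tau$ and the displacement $y$ are coupled. In the basic models the coupling is deterministic. A L\'evy walk travels at constant speed, so its kernel lives on the cone $|y|=\tau$. More generally, scaling limits of coupled walks have self-similar kernels, which need not have a density; see \cite{BMS,MSSZ}.

Fix $\beta>0$ and $0<\sigma<\min\{2,\beta\}$. Caffarelli and Silvestre \cite{CS} proved H\"older estimates for \eqref{master} when the kernel has a density $K$ with
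\begin{equation}\label{CS}
\frac{\lambda\,\mathbf 1_{\{c_1|y|^\beta\le\tau\le c_2|y|^\beta\}}}{|y|^{n+\beta+\sigma}}\le K\le\frac{\Lambda}{|y|^{n+\beta+\sigma}+\tau^{(n+\beta+\sigma)/\beta}},\qquad 0<c_1<c_2.
\end{equation}
Harnack inequalities were obtained by Stinga and Torrea \cite{ST} for $(\partial_t-\Delta)^s$, and by Biswas, De Le\'on-Contreras and Stinga \cite{BDS} for $(\partial_t+L)^s$ with $L$ in divergence form. Both works use an extension problem. In \cite{BDS} it is conjectured that Harnack's inequality holds under \eqref{CS} alone, and a method independent of extensions is asked for.

We develop such a method. It characterizes the classes of kernels for which the weak Harnack inequality holds, and it reaches the singular kernels that \eqref{CS} excludes.

Write $z=(t,x)$, $h=(\tau,y)$, $d=n+\beta$ and
$$\delta_rz=(r^\beta t,rx),\qquad\rho(z)=\max\{|t|^{1/\beta},|x|\},\qquad Q_r(z)=\{z':\rho(z'-z)<r\},$$
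with $Q_r=Q_r(0)$. Given $\lambda,\Lambda>0$, let $\fM$ be the set of Radon measures $\nu\ge0$ on $\HH$, even in $y$, such that for all $r>0$ and all unit vectors $e\in\R^n$,
\begin{gather}
\nu(\{\rho>r\})\le\Lambda r^{-\sigma},\label{upper}\\
\int_{\rho\le r}|y\cdot e|^2\,d\nu\ge\lambda r^{2-\sigma},\qquad\int_{\rho\le r}\tau\,d\nu\ge\lambda r^{\beta-\sigma}.\label{lower}
\end{gather}
These are space-time versions of the general ellipticity conditions in \cite[Section 3.6]{FR}. With the topology of convergence against $C_c(\HH)$, the set $\fM$ is compact and metrizable; we fix a metric. It is invariant under the dilations $\nu^r(E)=r^\sigma\nu(\delta_rE)$. A measure is \emph{self-similar} if $\nu^r=\nu$ for all $r>0$.

A \emph{class} is a nonempty, closed, dilation invariant subset $\fK\subset\fM$. Its $\eps$-neighborhood is the class
$$\fK_\eps=\{\nu\in\fM:\dist(\nu^r,\fK)\le\eps\ \text{for every }r>0\}.$$
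The notation $\LL u\ge-c$, with $c\ge0$, means that $u$ is a viscosity supersolution, with values in $(-\infty,+\infty]$, for kernels in the class under consideration; see Section \ref{sec:def}. If $u$ is a bounded classical solution of \eqref{master} with $\nu_{t,x}\in\fK$ and $|f|\le c$, then $\LL(\pm u)\ge-c$.

Consider the cylinders
$$R^-=(-1,0)\times B_1,\qquad R^+=(a,a+1)\times B_1,\qquad\QQ=Q_{R_0}\supset\overline{R^-}\cup\overline{R^+}.$$
The numbers $a\ge1$ and $R_0$ are fixed in Section \ref{sec:def} and depend only on $n,\sigma,\beta,\lambda,\Lambda$. We say that $\fK$ satisfies the \emph{weak Harnack inequality} if there are $p,C>0$ such that
\begin{equation}\label{WH}
\Big(\int_{R^-}u^p\Big)^{1/p}\le C\Big(\inf_{R^+}u+c\Big)\quad\text{whenever }u\ge0\text{ and }\LL u\ge-c\text{ in }\QQ.
\end{equation}

\begin{thm}[Criterion and stability]\label{thm:criterion}
For any class $\fK$ the following are equivalent.
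\begin{enumerate}[$(i)$]
\item $\fK$ satisfies the weak Harnack inequality.
\item If $u\ge0$ satisfies $\LL u\ge-1$ in an open set $\Omega$ and is finite at some point of $\Omega$, then $\{u<\infty\}\cap\Omega$ has positive Lebesgue measure.
\item $\fK_\eps$ satisfies the weak Harnack inequality for some $\eps>0$.
\end{enumerate}
\end{thm}

Condition $(ii)$ involves no constant and no rate. It is not automatic: Remark \ref{rem:example} shows that it can fail for $\fM$ itself. The perturbations in $(iii)$ are very general. As long as the kernel stays in $\fM$, one may multiply it by any measurable factor close to $1$. One may also move each jump $h$ by a $\rho$-distance that is a small fraction of $\rho(h)$, and thereby make the kernel purely atomic.

\begin{thm}[H\"older estimate]\label{thm:holder}
Suppose that $\fK$ satisfies the weak Harnack inequality. There are $\alpha,C>0$ such that, if $u$ is bounded on $\R^{1+n}$, continuous in $Q_1$, and $\LL(\pm u)\ge-c$ in $Q_1$, then
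$$|u(z)-u(z')|\le C(\|u\|_\infty+c)\,\rho(z-z')^\alpha\qquad\text{for }z,z'\in Q_{1/2}.$$
\end{thm}

Because $(ii)$ is qualitative, only the singular members of a class can obstruct it. The next result says that self-similar ones never do.

\begin{thm}[Singular kernels]\label{thm:singular}
Let $\fK$ be a class with the following property: if the restriction of $\nu\in\fK$ to $\{\rho<1\}$ is singular with respect to Lebesgue measure, then $\nu$ coincides on that set with a self-similar element of $\fM$. Then $\fK$ satisfies the weak Harnack inequality.

In particular, let $\fR$ consist of all $\nu\in\fM$ of the form
$$\nu=\nu'+K(h)\,dh,\qquad\nu'\ge0\ \text{self-similar},\qquad0\le K\le\Lambda\rho^{-d-\sigma}.$$
Then the weak Harnack inequality and the H\"older estimate hold for $\fR_\eps$, with $\eps>0$ and all constants depending only on $n,\sigma,\beta,\lambda,\Lambda$.
\end{thm}

In $\fR$ only the sum has to be nondegenerate, and its decomposition may change from point to point. For suitable $\lambda,\Lambda$, the following equations are covered, with coefficients that are merely measurable.
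\begin{enumerate}[$(1)$]
\item The equations with kernels as in \eqref{CS}, even in $y$.
\item Walks with jump intensity $|y|^{-n-\sigma}dy$ and waiting time $\tau=b(t,x,y/|y|)|y|^\beta$, where $b$ is even in $y$ and lies between two positive constants.
\item The L\'evy walk equation $\int(\partial_t+v\cdot\nabla)^\sigma u\,m(t,x,dv)=f$, where $\beta=1$ and $m(t,x,\cdot)$ is an even probability measure on $\overline{B_1}$ with uniformly positive covariance.
\item The uncoupled equation $b_1(t,x)\partial_t^{\sigma/\beta}u+b_2(t,x)(-\Delta)^{\sigma/2}u=f$, with $b_1,b_2$ between two positive constants.
\item Pointwise convex combinations of the above, and small weak perturbations of them.
\end{enumerate}

We turn to the conjecture in \cite{BDS}. For $0<s<1$ let
$$K_s(\tau,y)=\frac{\tau^{-n/2-1-s}e^{-|y|^2/(4\tau)}}{(4\pi)^{n/2}|\Gamma(-s)|}$$
be the kernel of $(\partial_t-\Delta)^s$.

\begin{thm}[Failure of Harnack's inequality]\label{thm:fail}
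Let $\mathcal R\subset\R^{1+n}$ be bounded and open, and let $z^\pm=(t^\pm,x^\pm)\in\mathcal R$ with $t^-<t^+$. For every $\eps>0$ there is a measurable kernel $K(z,h)$, even in $y$, with
$$K_s\le K\le K_s+\eps\,\tau^{-n/2-1-s}e^{-|y|^2/(16\tau)},$$
and a smooth bounded $u\ge0$ on $\R^{1+n}$ that solves \eqref{master} in $\mathcal R$ with $f=0$, such that $u(z^+)<\eps u(z^-)$.
\end{thm}

For $\eps\le1$ these kernels satisfy \eqref{CS} with $\beta=2$, $\sigma=2s$ and fixed constants. So the conjecture is false, even under two-sided Gaussian bounds. What is missing is that later points should see the past at least as well as earlier points do.

\begin{thm}[Harnack inequality]\label{thm:harnack}
Let $\nu_z=K(z,h)\,dh$ belong, for all $z\in\QQ$, to a class satisfying the weak Harnack inequality. Assume that for some $q,C_0>0$,
\begin{equation}\label{H}
K(z,z-\zeta)\le C_0\min\{1,\rho(z-\zeta)\}^{-q}K(z',z'-\zeta)
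\end{equation}
for all $z\in R^-$, $z'\in R^+$ and all $\zeta$ earlier than $z$. Let $u\ge0$ be bounded, of class $C^2$ in $\QQ$, and solve \eqref{master} in $\QQ$ with $f=0$. Then for compact sets $E^\pm\subset R^\pm$,
$$\sup_{E^-}u\le C\inf_{E^+}u,$$
where $C$ depends only on the class, $q$, $C_0$ and $E^\pm$.
\end{thm}

Condition \eqref{H} holds when $K$ is comparable to $\rho^{-d-\sigma}$ or to $K_s$; see Remark \ref{rem:H}.

Let us compare with earlier methods. The theory of Krylov and Safonov \cite{KS} combines an Aleksandrov--Bakelman--Pucci (ABP) estimate, a barrier and a covering lemma. Its nonlocal versions \cite{CS09,SS} replace the first ingredient by a lower bound on the density of the kernel on sets of positive measure. Integral ABP estimates can fail for rough kernels, as Jiang and Xu showed \cite{JX}. Recently, entropy arguments for the adjoint equation have produced ABP estimates for kinetic equations \cite{LMMNSZ,HZ1}. Hao and Zhang \cite{HZ2} extended them to kinetic jump processes with kernels comparable to a fixed, possibly singular, stable measure, under a radial regularity condition. Proofs of the local weak Harnack inequality without localization were given by Mooney \cite{Mo} and Sen \cite{Sen}. De Silva and Savin \cite{DS} studied Harnack inequalities when the equation is known only down to a small scale.

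Our proof of Theorem \ref{thm:criterion} uses no ABP estimate, no barrier and no ink-spots lemma. It rests on the following observation. At a point of approximate continuity of a supersolution, subtracting the local infimum and rescaling gains an arbitrarily small factor. One such gain, on a set of positive measure, pays for a bounded loss everywhere else. Since only finitely many scales are involved, the conclusion survives weak perturbations. To verify $(ii)$ for self-similar kernels we adapt the argument of De Philippis and Rindler \cite{DR}, which freezes a coefficient at a typical point of a singular measure and controls the error in weak $L^1$. The mechanism behind Theorem \ref{thm:fail} is related to the elliptic examples of Bogdan and Sztonyk \cite{BS}. Theorems \ref{thm:holder} and \ref{thm:harnack} follow from \eqref{WH} by the usual schemes, as in \cite{CS09}.

Our constants come from compactness and are not explicit. We do not claim that they are uniform as $\sigma\to\min\{2,\beta\}$.

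Section \ref{sec:def} defines supersolutions and collects their basic properties. Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion} and Theorem \ref{thm:singular} in Section \ref{sec:singular}. The remaining three theorems are proved in Section \ref{sec:last}.

\section{Definition and basic properties of supersolutions}\label{sec:def}

Put $\gamma=\min\{2,\beta\}$ and $\gamma_1=\min\{1,\beta\}$, so that $\sigma<\gamma\le2\gamma_1$. The function $\rho$ satisfies the triangle inequality up to a constant. By \eqref{upper},
\begin{equation}\label{moment}
\int_{\rho\le r}\rho^b\,d\nu\le C_b\,r^{b-\sigma}\qquad\text{for }b>\sigma,\ \nu\in\fM.
\end{equation}
This shows that \eqref{lower} passes to limits, which gives the compactness of $\fM$. Define
$$\Delta_hu(z)=u(t,x)-\tfrac12u(t-\tau,x+y)-\tfrac12u(t-\tau,x-y),\qquad\LL_\nu u(z)=\int\Delta_hu(z)\,\nu(dh).$$
For $\varphi\in C^2_b$ we have $|\Delta_h\varphi|\le C\min\{1,\rho(h)^\gamma\}$. Hence $\LL_\nu\varphi(z)$ is bounded and continuous in $(z,\nu)\in\R^{1+n}\times\fM$.

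Let $u:\R^{1+n}\to(-\infty,+\infty]$ be Borel, bounded below, and lower semicontinuous in an open set $\Omega$. We call $z\in\Omega$ a \emph{contact point} if $u(z)<\infty$ and some $C^2$ function touches $u$ from below at $z$, locally. At such a point $\Delta_hu(z)\le C\min\{1,\rho(h)^\gamma\}$, so $\LL_\nu u(z)\in[-\infty,\infty)$ is well defined. We write $\LL u\ge-c$ in $\Omega$, for the class $\fK$, if at every contact point $z\in\Omega$ there is $\nu\in\fK$ with $\LL_\nu u(z)\ge-c$.

Replacing $u$ by its lower semicontinuous envelope changes nothing in $\Omega$ and preserves the inequality. We may therefore assume that $u$ is lower semicontinuous everywhere. Values of $u$ at times later than $\Omega$ play no role. Two rules follow directly from the definition.
\begin{itemize}
\item \emph{Scaling.} If $\LL u\ge-c$, then $\LL[u(z_0+\delta_r\,\cdot)]\ge-cr^\sigma$ in the rescaled domain.
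\item \emph{Truncation.} If $u\ge0$, $\LL u\ge-c$ in $\Omega$, and $u\ge m\ge0$ in $Q_s(z)$ for all $z\in\Omega$, then
\begin{equation}\label{trunc}
\LL(u-m)_+\ge-c-m\Lambda s^{-\sigma}\quad\text{in }\Omega.
\end{equation}
\end{itemize}

Every sequence of functions $w_k:\R^{1+n}\to[0,\infty]$ has a subsequence that $\Gamma$-converges to a lower semicontinuous function $w$ \cite[Theorem 8.5]{DM}. This means that $\liminf w_k(z_k)\ge w(z)$ whenever $z_k\to z$, and that every $z$ has a \emph{recovery sequence} $z_k\to z$ with $w_k(z_k)\to w(z)$.

\begin{lem}\label{lem:limit}
Let $w_k\ge0$ satisfy $\LL w_k\ge-1$ in $\Omega$ for $\fK_{\eps_k}$, where $\eps_k\to0$. If $w_k$ $\Gamma$-converges to $w$, then $\LL w\ge-1$ in $\Omega$ for $\fK$.
\end{lem}

\begin{proof}
Let $\varphi$ touch $w$ from below at $z$. We may assume that the contact is strict in a closed ball $B\subset\Omega$ centered at $z$. Minimizers $z_k$ of $w_k-\varphi$ on $B$ satisfy $z_k\to z$ and $w_k(z_k)\to w(z)$. For large $k$ choose $\nu_k\in\fK_{\eps_k}$ with $\LL_{\nu_k}w_k(z_k)\ge-1$. Along a subsequence, $\nu_k\to\nu\in\fK$.

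Let $\chi_r$ be continuous, with $\mathbf 1_{Q_r}\le\chi_r\le\mathbf 1_{Q_{2r}}$ and $r$ small. On $Q_{2r}$ we have $\Delta_hw_k(z_k)\le\Delta_h\varphi(z_k)$, so \eqref{moment} gives
$$-1\le Cr^{\gamma-\sigma}+\int(1-\chi_r)\Delta_hw_k(z_k)\,d\nu_k.$$
By \eqref{upper}, the finite measures $(1-\chi_r)\nu_k$ converge narrowly. Fatou's lemma for varying measures, applied to $w_k(z_k-\cdot)\ge0$, yields the same inequality with $w,z,\nu$ in place of $w_k,z_k,\nu_k$. Now let $r\to0$.
\end{proof}

The same limiting argument shows that supersolutions of $\sup_{\nu\in\fK}\LL_\nu u\ge-c$ in the usual viscosity sense \cite{CS09} are supersolutions in our sense.

\begin{lem}\label{lem:cone}
There is $\kappa>0$, depending only on $n,\sigma,\beta,\lambda,\Lambda$, with the following property. For $z_*=(t_*,x_*)$ and $t_0\ge t_*$ put
$$\mathcal C(z_*,t_0)=\{(t,x):t_*+\kappa|x-x_*|^\beta\le t\le t_0\}.$$
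Let $w\ge0$ satisfy $\LL w\ge-1$ in $\Omega$ for $\fM$, and let $F$ be the closure of $\{w<\infty\}$. If $\mathcal C(z_*,t_0)$ is contained in $\Omega$ and meets $F$, then $z_*\in F$.
\end{lem}

\begin{proof}
We first show that for each $z\in F\cap\Omega$ there is $\nu\in\fM$ with $z-\supp\nu\subset F$. At a contact point this holds because $\LL_\nu w(z)>-\infty$ forces $w(z-h)<\infty$ for $\nu$-a.e.\ $h$. Contact points are dense in $F\cap\Omega$, as one sees by minimizing $w+k|\cdot-z'|^2$ with $w(z')<\infty$ and $k$ large. The claim follows by compactness of $\fM$.

Next, there is $c_0\in(0,1)$ such that for all $\nu\in\fM$, $r>0$ and $|e|=1$, some $h\in\supp\nu$ has $\rho(h)\le r$ and $y\cdot e\ge c_0r$. Otherwise, by evenness, the first integral in \eqref{lower} is at most $\int\min\{\rho,c_0r\}^2d\nu\le C(c_0r)^{2-\sigma}$, which is impossible for small $c_0$. Also, some $h\in\supp\nu$ has $\rho(h)\le r$ and $\tau>0$.

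Define $\kappa$ by $\kappa(1-c_0^2)^{\beta/2}=\kappa-1$. On the compact set $F\cap\mathcal C(z_*,t_0)$, minimize first $t$ and then $\ell=|x-x_*|$. Let $z=(t,x)$ be a minimizer, and take $\nu$ with $z-\supp\nu\subset F$.

If $\ell>0$, use $e=(x-x_*)/\ell$ and $r=c_0\ell$. The resulting jump has $|x-y-x_*|^2\le(1-c_0^2)\ell^2$ and $\tau\le\ell^\beta$. So $z-h$ stays in the cone, contrary to minimality. If $\ell=0$ and $t>t_*$, take a jump with $\tau>0$ and $(1+\kappa)\rho(h)^\beta\le t-t_*$. Again $z-h$ stays in the cone, a contradiction. Hence $z=z_*$.
\end{proof}

We now fix the geometry. Let $E=[-1,1]\times[-2,2]^n$ and $a=1+\kappa(3\sqrt n)^\beta$. Then $\overline{R^+}\subset\mathcal C(z_*,a+1)$ for all $z_*\in E$. Choose $R_0$ so that $\QQ=Q_{R_0}$ contains all these cones. Then choose an integer $N\ge2$ such that $N^\beta\ge a+1$ and $E+\delta_{1/N}\QQ\subset\QQ$. Set
$$\mathcal S(\fK)=\Big\{w\ge0:\ \LL w\ge-1\text{ in }\QQ\text{ for }\fK,\ \inf_{R^+}w\le1\Big\}.$$
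By Lemmas \ref{lem:limit} and \ref{lem:cone},
\begin{equation}\label{dense}
\text{any $\Gamma$-limit of functions in $\mathcal S(\fM)$ is finite on a dense subset of $E$.}
\end{equation}

\begin{lem}\label{lem:step}
There is $C_1\ge1$ such that $\inf_{z+\delta_{1/N}R^+}w\le C_1$ for all $w\in\mathcal S(\fM)$ and $z\in[-1,0]\times[-1,1]^n$.
\end{lem}

\begin{proof}
Otherwise there are $w_k\in\mathcal S(\fM)$ and $z_k\to z$ with $w_k\ge k$ on $z_k+\delta_{1/N}R^+$. By recovery sequences, a $\Gamma$-limit is infinite on the open set $z+\delta_{1/N}R^+\subset E$. This contradicts \eqref{dense}.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

The implication $(iii)\Rightarrow(i)$ is trivial. The implication $(i)\Rightarrow(ii)$ follows by applying \eqref{WH} in a small copy of $\QQ$ inside $\Omega$, whose copy of $R^+$ contains a point where $u$ is finite. We assume $(ii)$ and prove $(iii)$.

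Let $r_j=N^{-j}$. A \emph{cell of generation} $j$ is a set
$$D=z_D+\delta_{r_j}\big((-\ell,0]\times[-1,1)^n\big),\qquad\tfrac12\le\ell\le1.$$
A \emph{grid} consists of a cell $D_0$ of generation $0$ with $z_{D_0}=0$ and of nested finite partitions of $D_0$ into cells of generation $j=1,2,\dots$. Grids exist: divide each spatial side of a cell into $N$ equal parts, and its time interval into $\lceil\ell N^\beta\rceil$ equal parts. The descendants of a cell form a grid after rescaling. To a cell of generation $j$ we attach the cylinder
$$D^+=z_D+\delta_{r_j}R^+,$$
which lies in its future.

Let $w\in\mathcal S(\fK_\eps)$. A pair $(m,\theta)$ with $m\ge0$ and $\theta>0$ is \emph{admissible} for $D$ if
$$w_D:=\theta^{-1}\big(w(z_D+\delta_{r_j}\,\cdot)-m\big)_+\in\mathcal S(\fK_\eps).$$
If $\theta\ge1$ and $\inf_{D^+}w\le\theta$, then $(0,\theta)$ is admissible by scaling. Lemma \ref{lem:step} then gives
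\begin{equation}\label{child}
\inf_{(D')^+}w\le C_1\theta\quad\text{for every child $D'$ of $D$.}
\end{equation}

\begin{lem}\label{lem:key}
There is an integer $L\ge3$ with the following property. For every $w\in\mathcal S(\fK_{1/L})$ and every grid, there is a finite partition of $D_0$ into cells $D_i$ of generation at least $1$, with admissible pairs $(m_i,\theta_i)$, such that
$$m_i\le L,\qquad L^{-1}\le\theta_i\le L,\qquad\sum_i|D_i|\log\theta_i\le-|D_0|.$$
\end{lem}

\begin{proof}
Suppose that for each $L=k$ the statement fails for some $w_k\in\mathcal S(\fK_{1/k})$ and some grid $\mathcal G_k$. Pass to a subsequence that $\Gamma$-converges to $w$. By Lemma \ref{lem:limit}, $\LL w\ge-1$ in $\QQ$ for $\fK$.

\emph{Step 1: choice of constants.} The box $O=(-\frac12,0)\times(-1,1)^n$ is contained in every $D_0$. By \eqref{dense} and $(ii)$, $w$ is finite on a subset of $O$ of positive measure. Lusin's theorem gives a compact set $G\subset O$ with $|G|>0$ on which $w$ is finite and continuous. Put $M_0=\max_Gw$.

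Fix a closed box $P\subset R^+$ with $|P|>0$. If $z$ lies in a cell $D$ of generation $j$, then $z_D+\delta_{r_j}P$ is a subset of $Q_{Cr_j}(z)$ of measure $|P|r_j^d$. By the Lebesgue density theorem for the cylinders $Q_r$ and Egorov's theorem, there are $G'\subset G$ with $|G'|>0$ and $j_0\ge1$ such that
\begin{equation}\label{meets}
(z_D+\delta_{r_j}P)\cap G\ne\emptyset\quad\text{for every cell $D$ of generation $j\ge j_0$ that meets $G'$.}
\end{equation}
Set $M=\max\{C_1^{j_0},M_0+1\}$, and choose $0<\eta<1/4$ so small that
\begin{equation}\label{eta}
|G'|\log(4\eta)+2^n\log(C_1M)\le-2^n.
\end{equation}
The function $w$ is lower semicontinuous, and its restriction to the compact set $G$ is continuous. So there is $s>0$ such that, for all $z\in G$,
\begin{equation}\label{unif}
w\ge w(z)-\eta\ \text{ on }\overline{Q_s(z)},\qquad w\le w(z)+\eta\ \text{ on }G\cap Q_s(z).
\end{equation}
Finally, choose $s'>0$ small and then $J\ge j_0$ large, so that two conditions hold. First, if $D$ has generation $J$ and $z\in D$, then $Q_{s'}(z'')\subset Q_s(z)$ for all $z''\in z_D+\delta_{r_J}\QQ$. Second,
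\begin{equation}\label{J}
r_J^\sigma\big(1+M_0\Lambda(s')^{-\sigma}\big)\le4\eta.
\end{equation}

\emph{Step 2: passage to $w_k$.} For all large $k$ we have:
\begin{enumerate}[(a)]
\item $w_k\ge w(z)-2\eta$ on $Q_s(z)$, for every $z\in G$;
\item $\inf_{D^+}w_k\le w(z')+\eta$, for every cell $D$ of generation $j\le J$ and every $z'\in G\cap(z_D+\delta_{r_j}P)$.
\end{enumerate}
If (a) failed along a subsequence, the lower bound in the definition of $\Gamma$-convergence would contradict \eqref{unif}. In (b), the set $D^+$ contains a ball about $z'$ whose radius depends only on $J$. A failure along a subsequence would therefore contradict the existence of a recovery sequence at a limit of the points $z'$. Both arguments use that $G$ is compact and $w|_G$ is continuous.

Fix such a $k$ and work in $\mathcal G_k$. Every cell of generation $j\le J$ that meets $G'$ satisfies
\begin{equation}\label{M}
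\inf_{D^+}w_k\le M.
\end{equation}
This follows from \eqref{child} for $j\le j_0$, and from \eqref{meets} and (b) for $j\ge j_0$.

\emph{Step 3: the partition.} Call a cell \emph{good} if it has generation $J$ and meets $G'$. Call it \emph{bad} if it has generation at most $J$ and misses $G'$, while its parent meets $G'$. The good and bad cells partition $D_0$. For a bad cell, \eqref{M} and \eqref{child} show that $(0,C_1M)$ is admissible.

Let $D$ be good. Take $z\in D\cap G'$ and put $m=(w(z)-2\eta)_+\le M_0$. By \eqref{meets}, (b) and \eqref{unif},
$$\inf_{D^+}w_k\le w(z)+2\eta\le m+4\eta.$$
By (a), $w_k\ge m$ on $Q_s(z)$. Hence \eqref{trunc}, scaling and \eqref{J} show that $(m,4\eta)$ is admissible for $D$.

The good cells cover $G'$, and $|D_0|\le2^n$. So \eqref{eta} gives $\sum|D_i|\log\theta_i\le-|D_0|$. The required bounds on $m_i$ and $\theta_i$ hold as soon as $k\ge\max\{C_1M,1/(4\eta)\}$. This contradicts the choice of $w_k$.
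\end{proof}

\begin{proof}[Proof of $(ii)\Rightarrow(iii)$]
Let $\eps=1/L$ and $p=1/(2\log^2L)$, so that $p\le1$ and $p\log L\le1$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the partitions of Lemma \ref{lem:key} satisfy
\begin{equation}\label{contract}
\sum_i|D_i|\theta_i^p\le(1-p+p^2\log^2L)|D_0|=(1-p/2)|D_0|.
\end{equation}

Fix $w\in\mathcal S(\fK_\eps)$ and a grid with $D_0\supset R^-$. Apply Lemma \ref{lem:key} to $w$, then to each $w_{D_i}$ with the rescaled grid, and so on. If $(m,\theta)$ is admissible for $w$ and $(m',\theta')$ is admissible for $w_D$, then $(m+\theta m',\theta\theta')$ is admissible for $w$ on the corresponding subcell.

After $k$ steps we have a partition of $D_0$ into cells of generation at least $k$. Let $D^k(z)$ be the cell containing $z$, and let $(m^k(z),\theta^k(z))$ be its admissible pair, with $(m^0,\theta^0)=(0,1)$. By construction and \eqref{contract},
$$m^{k+1}\le m^k+L\theta^k,\qquad\int_{D_0}(\theta^k)^p\le(1-p/2)^k|D_0|,\qquad\inf_{D^k(z)^+}w\le m^k(z)+\theta^k(z).$$
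The cylinders $D^k(z)^+$ shrink to $z$. Lower semicontinuity therefore gives $w\le L\sum_{k\ge0}\theta^k$ on $D_0$. Since $p\le1$,
$$\int_{D_0}w^p\le L^p\sum_{k\ge0}\int_{D_0}(\theta^k)^p\le\frac{2L^p}{p}|D_0|.$$
To obtain \eqref{WH}, take $w=u/A$ with $A>\inf_{R^+}u+c$.
\end{proof}

\begin{rem}[Ellipticity alone does not give $(ii)$]\label{rem:example}
Let $s=\sigma/\beta<1$. For an integer $b$ put $c=b^{-s}/2$ and $\eps=c/10$, and take $b$ so large that $ce^{\eps(b-2)/2}\ge2$. Let $d_i(\xi)$ be the digits in base $b$ of the fractional part of $\xi\in\R$, using terminating expansions when possible. Define
$$w_j=e^{\eps(d_1+\dots+d_j)},\qquad w=\sum_{j\ge0}c^jw_j.$$
Then $w(0)<\infty$, while $w=\infty$ a.e.\ by the law of large numbers. The function $w$ is lower semicontinuous. Indeed, each term is right continuous, and is continuous except at $b$-adic rationals, where $w$ tends to $\infty$ from the left.

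Fix $\xi$ with $w(\xi)<\infty$, and let $\xi_i=b^{-i}(\lfloor b^i\xi\rfloor+2)$ for $i\in\mathbb Z$. Let $i\ge1$. For $j\ge i$ we have $w_j(\xi_i)\le e^{2\eps}w_i(\xi)$. For $j<i$ we have $w_j(\xi_i)=w_j(\xi)$ unless a carry reaches the $j$-th digit. In that case $d_{j+1},\dots,d_i\ge b-2$, so $c^jw_j(\xi)\le2^{j-i}c^iw_i(\xi)$, and $w_j(\xi_i)\le e^\eps w_j(\xi)$. Hence, with all $w_j$ evaluated at $\xi$,
$$b^{is}\big(w(\xi)-w(\xi_i)\big)\ge b^{is}\big(c^{i+1}(w_{i+1}-w_i)-10\eps c^iw_i\big)=2c\big(2^{-i-1}w_{i+1}-2^{-i}w_i\big).$$
The right side telescopes, so the partial sums over $i\ge1$ are at least $-e^{\eps b}$. For $i\le0$ the left side is nonnegative, because $w$ is minimal at the integers.

Let $\nu$ have mass $b^{is}$ at $(\xi_i-\xi,0)$ for each $i\in\mathbb Z$, plus the measure $|y|^{-n-\sigma}dy$ on $\{\tau=0\}$. Since $b^{-i}<\xi_i-\xi\le2b^{-i}$, we have $\nu\in\fM$ for suitable $\lambda,\Lambda$ independent of $\xi$. Thus $u(t,x)=e^{-\eps b}w(-t)$ satisfies $\LL u\ge-1$ for this $\fM$ and violates $(ii)$.
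\end{rem}

\section{Proof of Theorem \ref{thm:singular}}\label{sec:singular}

Let $\fS$ be the compact convex set of self-similar elements of $\fM$. The main step is the following statement about the adjoint equation.

\begin{prop}\label{prop:adjoint}
Let $g$ be a probability measure supported in a compact set of Lebesgue measure zero, and let $z\mapsto\nu_z\in\fS$ be Borel. Then no finite signed measure $\mu$ satisfies
\begin{equation}\label{adjoint}
\int\LL_{\nu_z}\varphi(z)\,g(dz)=\int\varphi\,d\mu\qquad\text{for all }\varphi\in C_c^\infty(\R^{1+n}).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:singular}, assuming Proposition \ref{prop:adjoint}]
We check condition $(ii)$. Suppose that $w\ge0$ and $\LL w\ge-1$ in $\Omega$, that $w(z_0)<\infty$ for some $z_0\in\Omega$, and that $w=\infty$ a.e.\ in $\Omega$. Choose a closed ball $B$ about $z_0$ and $r>0$ with $B+Q_r\subset\Omega$. Let $\psi\ge0$ be smooth, with $\psi(z_0)=0$ and $\psi=w(z_0)+3$ outside $B$. Then $F=\{w+\psi\le w(z_0)+2\}$ is a compact null subset of $B$.

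Let $\varphi\in C_c^\infty$ with $|\varphi|\le1$. The function $w+\psi-\varphi$ attains its global minimum at some $z\in F$, which is a contact point of $w$. Take $\nu\in\fK$ with $\LL_\nu w(z)\ge-1$. Then
$$\LL_\nu\varphi(z)\ge\LL_\nu w(z)+\LL_\nu\psi(z)\ge-C.$$
Moreover $w(z-h)<\infty$ for $\nu$-a.e.\ $h$, so $\nu$ is singular on $\{\rho<r\}$. By the hypothesis and dilation invariance, $\nu$ coincides there with an element of $\fS$. Using \eqref{upper} for the remaining jumps, we obtain
$$\max_{(z,\nu)\in F\times\fS}\LL_\nu\varphi(z)\ge-C_0,$$
with $C_0$ independent of $\varphi$.

Apply the minimax theorem \cite{Sion} to the bilinear form $\int\LL_\nu\varphi(z)\,d\pi(z,\nu)$, where $\pi$ ranges over the compact convex set of probability measures on $F\times\fS$. We get a single $\pi$ for which this form is at least $-C_0$ whenever $|\varphi|\le1$. By linearity its absolute value is at most $C_0\|\varphi\|_\infty$. Let $g$ be the first marginal of $\pi$, and let $\nu_z\in\fS$ be the conditional mean of $\nu$ given $z$. The Riesz representation theorem gives \eqref{adjoint}, contradicting Proposition \ref{prop:adjoint}.

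For the second assertion, $\fR$ is dilation invariant. It is closed because both summands converge along a subsequence. If $\nu'+K\,dh\in\fR$ is singular on $\{\rho<1\}$, then $K=0$ a.e.\ there. It follows that $\nu'$ is even and satisfies \eqref{lower}, so $\nu'\in\fS$. Now apply the first assertion and Theorems \ref{thm:criterion} and \ref{thm:holder}.
\end{proof}

In the rest of this section, constants depend only on $n,\sigma,\beta,\lambda,\Lambda$. Write
$$f_j(z)=2^{jd}f(\delta_{2^j}z),\qquad\|f\|_{1,\infty}=\sup_{s>0}s\,|\{|f|>s\}|,\qquad\|f\|_*=\int|f|(1+\rho)^{b},$$
where $b=\sigma/3$. Fix a real even Schwartz function $\phi$ with $\widehat\phi\in C_c^\infty$ and $\widehat\phi=1$ near $0$. Let $\eta=\phi-\phi_{-1}$. The set $\mathcal A=\supp\widehat\eta$ is compact and avoids $0$.

Let $\mathcal B$ be the Banach space of functions with $\|f\|_*<\infty$ and $\supp\widehat f\subset\mathcal A$. Derivatives are bounded operators on $\mathcal B$, since they act by convolution with Schwartz functions.

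\begin{lem}\label{lem:CZ}
There is a bounded continuous function $\mathsf d\ge0$ on $\fS\times\fS$, vanishing on the diagonal, with the following property. For every $\nu_0\in\fS$ there is a real $v\in\mathcal B$ with $\LL_{\nu_0}v=\eta$ and $\|v\|_*\le C$ such that
\begin{equation}\label{weak}
\bigg\|\sum_{j=I+1}^J\int(\LL_{\nu_z}v-\eta)_j(z-\cdot)\,g(dz)\bigg\|_{1,\infty}\le C\int\mathsf d(\nu_z,\nu_0)\,g(dz)
\end{equation}
for all finite measures $g\ge0$, all Borel maps $z\mapsto\nu_z\in\fS$ and all integers $I<J$.
\end{lem}

\begin{proof}
\emph{Step 1: construction of $v$.} The symbol $\Psi$ of $\LL_{\nu_0}$ has real part $\int(1-\cos(\xi\cdot h))\,d\nu_0$. This is positive for $\xi\ne0$, by evenness in $y$ and \eqref{lower}. By compactness, $\operatorname{Re}\Psi\ge c>0$ on $\mathcal A$, uniformly in $\nu_0$.

By the L\'evy--Khintchine theorem, $e^{-s\Psi}$ is the Fourier transform of a probability measure $p_s$, and $\|f-p_s*f\|_\infty\le s\|\LL_{\nu_0}f\|_\infty$ for $f\in C_c^\infty$. Applying this to dilated cutoffs gives $p_s(\{\rho>T\})\le CsT^{-\sigma}$. Hence $\int(1+\rho)^{2b}dp_s\le C(1+s)$. Plancherel's theorem gives $\|p_s*\eta\|_{L^2}\le Ce^{-cs}$. Splitting the integral at $\rho=T\ge1$, we find
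$$\|p_s*\eta\|_*\le CT^{b+d/2}e^{-cs}+CT^{-b}(1+s).$$
With $T=e^{c's}$ and $c'$ small, the right side decays exponentially. We take $v=\int_0^\infty p_s*\eta\,ds$.

\emph{Step 2: one fixed kernel.} Let $k\in\mathcal B$. The functions $\widehat{k_j}$ are bounded by $\|k\|_*$, and their supports have bounded overlap. So convolution with $\sum_{j=I+1}^Jk_j$ has norm at most $C\|k\|_*$ on $L^2$. For a large constant $A$,
$$\int_{\rho(z)\ge A\rho(h)}|k_j(z-h)-k_j(z)|\,dz\le C\|k\|_*\min\big\{(2^j\rho(h))^{\gamma_1},(2^j\rho(h))^{-b}\big\}.$$
Summing in $j$ gives H\"ormander's condition. The Calder\'on--Zygmund theorem for the quasi-metric $\rho$ \cite[Chapter I, \S5]{Stein}, extended to measures by mollification, yields
\begin{equation}\label{scalar}
\bigg\|\sum_{j=I+1}^J\int k_j(z-\cdot)\,m(dz)\bigg\|_{1,\infty}\le C\|k\|_*\|m\|
\end{equation}
for every finite signed measure $m$.

\emph{Step 3: dependence on the direction.} Let $S=\HH\cap\{\rho=1\}$. In polar coordinates $h=\delta_r\omega$, each $\nu\in\fS$ equals $r^{-1-\sigma}dr\,m_\nu(d\omega)$. Here $m_\nu(S)\le\sigma\Lambda$, and $m_\nu$ depends weakly continuously on $\nu$. Thus
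$$\LL_\nu v=\int_Sk^\omega\,m_\nu(d\omega),\qquad k^\omega=\int_0^\infty\Delta_{\delta_r\omega}v\,\frac{dr}{r^{1+\sigma}}\in\mathcal B.$$
We have $\|\Delta_{\delta_r\omega}v\|_*\le C\min\{r^\gamma,r^b\}$ and
$$\|\Delta_{\delta_r\omega}v-\Delta_{\delta_r\omega'}v\|_*\le C(1+r)^{b+1+\beta}|\omega-\omega'|.$$
Use the second bound for $T^{-1}\le r\le T$ and the first elsewhere, with $T$ a small negative power of $|\omega-\omega'|$. This gives $\|k^\omega\|_*\le C$ and $\|k^\omega-k^{\omega'}\|_*\le C|\omega-\omega'|^{\eps_1}$ for some $\eps_1>0$.

For $\ell\ge1$ take a continuous partition of unity $\{\vartheta_{\ell i}\}_i$ on $S$ with at most $C^\ell$ members, each supported within distance $2^{-\ell}$ of a point $\omega_{\ell i}\in S$. For $\ell=0$ take the single function $1$ and any point of $S$. The sums $\sum_i\vartheta_{\ell i}(\omega)k^{\omega_{\ell i}}$ converge to $k^\omega$. The difference of two consecutive sums is
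$$\sum_{i,i'}\vartheta_{\ell i}(\omega)\vartheta_{\ell-1,i'}(\omega)\big(k^{\omega_{\ell i}}-k^{\omega_{\ell-1,i'}}\big).$$
After discarding zero terms and relabeling, we obtain
$$k^\omega=\sum_{\ell\ge0}\sum_{i=1}^{N_\ell}c_{\ell i}(\omega)k^{\ell i},\qquad N_\ell\le C^{\ell+1},\qquad\|k^{\ell i}\|_*\le C2^{-\eps_1\ell}.$$
The functions $c_{\ell i}\ge0$ are continuous, do not depend on $\nu_0$, and satisfy $\sum_ic_{\ell i}=1$. Define
$$\mathsf d(\nu,\nu')=\sum_{\ell\ge0}(\ell+1)^32^{-\eps_1\ell}\sum_i\Big|\int c_{\ell i}\,d(m_\nu-m_{\nu'})\Big|.$$
The series converges uniformly, so $\mathsf d$ is bounded and continuous.

We insert the expansion into $\LL_{\nu_z}v-\eta=\int k^\omega\,(m_{\nu_z}-m_{\nu_0})(d\omega)$ and apply \eqref{scalar} to each $k^{\ell i}$. To sum the terms we use
$$\Big\|\sum_{i=1}^{N'}F^i\Big\|_{1,\infty}\le C\log(2N')\sum_i\|F^i\|_{1,\infty},\qquad\Big\|\sum_{\ell\ge0}F^\ell\Big\|_{1,\infty}\le C\sum_\ell(\ell+1)^2\|F^\ell\|_{1,\infty}.$$
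The second inequality is a union bound. The first goes back to Stein and Weiss \cite{SW}: at level $s$, discard the sets $\{|F^i|>s\}$ and the parts where $|F^i|\le s/(2N')$, and apply Chebyshev's inequality to the rest. Since $\log(2N_\ell)\le C(\ell+1)$, we arrive at \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adjoint}]
Assume \eqref{adjoint}, and let $\eps>0$ be chosen at the end.

\emph{Step 1: freezing the kernel.} By Lusin's theorem there is a compact set $X$ with $g(X^c)\le\eps$ on which $\nu_z$ is continuous. Choose $r$ so small that $r^\sigma\|\mu\|\le1$, and that $\mathsf d(\nu_z,\nu_{z'})\le\eps$ whenever $z,z'\in X$ lie in a common cylinder $Q_{2r}(z_0)$. The measure $\Theta=g+r^\sigma|\mu|+\eps^{-1}g|_{X^c}$ has mass at most $3$. Therefore
$$\int\Theta(Q_{2r}(z_0))\,dz_0\le3\cdot2^d\int g(Q_r(z_0))\,dz_0,$$
and some $z_0$ satisfies $\Theta(Q_{2r}(z_0))<4\cdot2^dg(Q_r(z_0))$. Let $\nu_0$ be the value of $\nu_z$ at a point of $X\cap Q_{2r}(z_0)$, or any element of $\fS$ if there is no such point.

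Translate, dilate and divide by $g(Q_r(z_0))$. The kernels are self-similar, so \eqref{adjoint} is preserved if $\mu$ is also multiplied by $r^\sigma$. We may thus assume that $g$ is a finite measure with compact null support and
\begin{equation}\label{normal}
g(Q_1)=1,\qquad g(Q_2)+|\mu|(Q_2)\le C,\qquad\int_{Q_2}\mathsf d(\nu_z,\nu_0)\,dg\le C\eps,
\end{equation}
with $C$ independent of $\eps$.

\emph{Step 2: localization.} Take $\chi\in C_c^\infty(Q_2)$ with $0\le\chi\le1$ and $\chi=1$ on $Q_1$, and put $\bar g=\chi g$. Since $\sigma<2\gamma_1$, we can fix $\sigma'$ with $\max\{0,\sigma-\gamma_1\}<\sigma'<\min\{\sigma,\gamma_1\}$. We claim that, for smooth $\varphi$ with bounded derivatives,
\begin{equation}\label{local}
\Big|\int\LL_{\nu_z}\varphi\,d\bar g\Big|\le C\Big(\|\varphi\|_\infty+\sup_{z,h}\frac{|\varphi(z)-\varphi(z-h)|}{\rho(h)^{\sigma'}}\Big).
\end{equation}
Indeed,
$$\chi\LL_\nu\varphi=\LL_\nu(\chi\varphi)-\varphi\LL_\nu\chi+\int\big(\chi-\chi(\cdot-h)\big)\big(\varphi-\varphi(\cdot-h)\big)\,\nu(dh).$$
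Integrate this over $Q_2$ against $g$, with $\nu=\nu_z$. The last two terms are controlled by \eqref{upper}, \eqref{moment} and \eqref{normal}, because $\gamma_1+\sigma'>\sigma$. For the first term we use \eqref{adjoint}, so it remains to bound the integral over $Q_2^c$. There $|\LL_{\nu_z}(\chi\varphi)|\le-\|\varphi\|_\infty\LL_{\nu_z}\chi$, and \eqref{adjoint} gives
$$-\int_{Q_2^c}\LL_{\nu_z}\chi\,dg=\int_{Q_2}\LL_{\nu_z}\chi\,dg-\int\chi\,d\mu\le C.$$
This proves \eqref{local}.

\emph{Step 3: the contradiction.} Let $v$ be given by Lemma \ref{lem:CZ}. For $j\ge0$ define
$$F^j=\int(\LL_{\nu_z}v)_j(z-\cdot)\,\bar g(dz).$$
Let $\zeta$ have compact support and $|\zeta|\le1$, and put $\varphi=2^{-j\sigma}v_j*\zeta$. Self-similarity gives $\int F^j\zeta=\int\LL_{\nu_z}\varphi\,d\bar g$. Since $\|v_j-v_j(\cdot-h)\|_{L^1}\le C(2^j\rho(h))^{\sigma'}$, inequality \eqref{local} yields
$$\|F^j\|_{L^1}\le C2^{-j(\sigma-\sigma')}.$$
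Now $\sum_{j=I+1}^J\eta_j=\phi_J-\phi_I$. Together with \eqref{weak} and \eqref{normal}, this gives
$$\|\phi_J*\bar g-\phi_I*\bar g\|_{1,\infty}\le C2^{-I(\sigma-\sigma')}+C\eps.$$
As $J\to\infty$, the function $\phi_J*\bar g$ tends to $0$ off the support of $\bar g$, hence almost everywhere. So $f=\phi_I*\bar g$ satisfies
\begin{equation}\label{small}
\|f\|_{1,\infty}\le C2^{-I(\sigma-\sigma')}+C\eps.
\end{equation}

On the other hand, $\int f\ge1$ and $|f|\le C2^{Id}$. For $I$ large, independently of $\eps$, we also have $\int_{Q_3^c}|f|\le1/4$. Integrating the distribution function of $f$ between the levels $1/(4|Q_3|)$ and $C2^{Id}$, we get
$$\tfrac34\le\int_{Q_3}|f|\le\tfrac14+CI\|f\|_{1,\infty}.$$
Thus $\|f\|_{1,\infty}\ge c/I$. Choosing first $I$ large and then $\eps$ small contradicts \eqref{small}.
\end{proof}

\section{Proof of Theorems \ref{thm:holder}, \ref{thm:fail} and \ref{thm:harnack}}\label{sec:last}

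Let $z_c=(a+\frac12,0)$ be the center of $R^+$. The weak Harnack inequality provides $c_*\in(0,1)$ with the following property. If $v\ge0$, $\LL v\ge-c$ in $\QQ$, and $v\ge\frac12$ on at least half of $R^-$, then
\begin{equation}\label{growth}
\inf_{R^+}v\ge c_*-c.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Choose $\varrho<1<R_1$ with $Q_\varrho\subset R^+-z_c$ and $(\QQ-z_c)+Q_1\subset Q_{R_1}$, and put $\vartheta=\varrho/R_1$. By scaling and translation it is enough to treat the case $|u|\le\frac12$ and $\LL(\pm u)\ge-c_*/4$ in $Q_{R_1}$. We construct nested intervals $I_k$ of length $\vartheta^{\alpha k}$ that contain $u(Q_{R_1\vartheta^k})$, starting with $I_0=[-\frac12,\frac12]$.

Given $I_0,\dots,I_k$, consider the two functions
$$\vartheta^{-\alpha k}\big(u\circ\delta_{\vartheta^k}-\min I_k\big),\qquad\vartheta^{-\alpha k}\big(\max I_k-u\circ\delta_{\vartheta^k}\big).$$
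One of them, say $v$, is at least $\frac12$ on half of $R^--z_c$. We have $v\ge0$ in $Q_{R_1}$, and $v\ge1-(\rho/\varrho)^\alpha$ outside. If $\alpha<\sigma$, it follows that in $\QQ-z_c$
$$\LL v_+\ge-\frac{c_*}4-\sup_{\nu\in\fM}\int_{\rho\ge1}\big((C\rho)^\alpha-1\big)\,d\nu.$$
By \eqref{upper}, the last term tends to $0$ with $\alpha$. Fix $\alpha$ so that it is at most $c_*/4$ and $1-\vartheta^\alpha\le c_*/2$. Then \eqref{growth} gives $v\ge1-\vartheta^\alpha$ on $Q_\varrho=Q_{R_1\vartheta}$. This provides $I_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
By translation and parabolic scaling we may assume $\mathcal R\subset(0,1)\times B_1$. Let
$$\Phi(\tau,y)=\frac{\tau^{s-1-n/2}e^{-|y|^2/(4\tau)}}{(4\pi)^{n/2}\Gamma(s)}\,\mathbf 1_{\{\tau>0\}}.$$
For $f\in C_c^\infty$, the function $\Phi*f$ is smooth and bounded, and $(\partial_t-\Delta)^s(\Phi*f)=f$; see \cite{ST}.

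The function $\Phi$ is bounded near $z^+-z^-$, while $\Phi(\tau,0)\to\infty$ as $\tau\downarrow0$. So there is $0\le f_1\in C_c^\infty(\mathcal R)$, concentrated just before $z^-$, with
$$\Phi*f_1(z^+)\le1,\qquad\Phi*f_1(z^-)>2/\eps.$$
Fix a nonzero $0\le f_0\in C_c^\infty((-2,-1)\times B_1)$. For large $L$ put
$$f_2(t,x)=f_0(t,x-Le_1),\qquad M=e^{L^2/13},\qquad u=\Phi*(f_1+Mf_2).$$
In $\mathcal R$ we have $(\partial_t-\Delta)^su=f_1$ and $M\,\Phi*f_2\le CMe^{-(L-2)^2/12}\le1$. Hence $u(z^+)<\eps u(z^-)$, and $u$ is bounded in $\mathcal R$ uniformly in $L$.

Let $A=(1,3)\times\big(B_2(Le_1)\cup B_2(-Le_1)\big)$. For $z\in\mathcal R$, the set $z-A$ contains $(-2,-1)\times B_1(Le_1)$. The integral of $\Phi*f_2$ over the latter set is a positive constant independent of $L$. So for large $L$,
$$m(z):=\int_A\big(u(z-h)-u(z)\big)\,dh\ge cM\qquad\text{for }z\in\mathcal R.$$
Define $K(z,h)=K_s(h)+f_1(z)m(z)^{-1}\mathbf 1_A(h)$ for $z\in\mathcal R$, and $K=K_s$ for other $z$. Then the left side of \eqref{master} equals $f_1-f_1=0$ in $\mathcal R$.

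Finally, $0\le K-K_s\le Ce^{-L^2/13}\mathbf 1_A$, whereas $\tau^{-n/2-1-s}e^{-|y|^2/(16\tau)}\ge ce^{-(L+2)^2/16}$ on $A$. The stated upper bound follows for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
By homogeneity we may assume $\inf_{E^+}u<1$ and prove $\sup_{E^-}u\le C$. By \eqref{WH},
\begin{equation}\label{levels}
|\{u>\ell\}\cap R^-|\le C\ell^{-p}\qquad\text{for }\ell>0.
\end{equation}
Take $\psi\in C_c^\infty(R^+)$ with $0\le\psi\le1$ and $\psi=1$ on $E^+$. The function $u-\psi$ has a negative global minimum at some $z'\in R^+$. Let $w=u-\psi-(u-\psi)(z')\ge0$. Then
$$\int w(z'-h)K(z',h)\,dh=\LL_{\nu_{z'}}\psi(z')\le C.$$
Since $w\ge u$ at negative times, \eqref{H} gives
\begin{equation}\label{tail}
\int_{\rho(h)\ge r}u(z-h)K(z,h)\,dh\le Cr^{-q}\qquad\text{for }z\in R^-,\ 0<r\le1.
\end{equation}

Let $e(z)$ be the Euclidean distance from $z$ to $\partial R^-$, and let $b=\max\{q,d/p\}/\gamma_1$. Let $e^bu$ attain its maximum over $\overline{R^-}$ at $z_0$. We may assume that the maximum is positive. Put $H=u(z_0)$ and $\theta=c_*/2$.

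By maximality, $u\le(1+\theta)H$ in a ball $B\subset R^-$ of radius $c\,e(z_0)$ about $z_0$. Let $r=c'e(z_0)^{1/\gamma_1}$ and $T(z)=z_0+\delta_r(z-z_c)$, with $c'$ so small that $T(\QQ)+Q_r\subset B$. By \eqref{tail}, the function $v=((1+\theta)H-u)_+$ satisfies $\LL v\ge-Cr^{-q}$ in $T(\QQ)$.

If $u>H/2$ on half of $T(R^-)$, then \eqref{levels} gives $H\le Cr^{-d/p}$. Otherwise \eqref{growth} applies to $v\circ T/H$, whose value at $z_c$ is $\theta$. This gives $\theta\ge c_*-Cr^{-q}/H$, that is, $H\le Cr^{-q}$. In both cases $e(z_0)^bH\le C$, which bounds $u$ on $E^-$.
\end{proof}

\begin{rem}\label{rem:H}
Write $(\tau,y)=z-\zeta$ and $(\tau',y')=z'-\zeta$, so that $1\le\tau'-\tau\le C$ and $|y'-y|\le2$. If $K$ is comparable to $\rho^{-d-\sigma}$, then \eqref{H} holds with $q=d+\sigma$, because $\rho(\tau',y')\le C(1+\rho(\tau,y))$.

If $K$ is comparable to $K_s$, then \eqref{H} holds with $q=n+2+2s$. To see this, use
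$$\frac{|y'|^2}{\tau'}\le\frac{|y|^2}{\tau''}+\frac4{\tau'-\tau''}\qquad\text{for }0<\tau''<\tau'.$$
For $\tau\ge1$ take $\tau''=\tau$. For $\tau<1$ take $\tau''=3\tau/2$ and note that $\tau^{-q/2}e^{-|y|^2/(12\tau)}\le C\rho(\tau,y)^{-q}$.

Thus Harnack's inequality survives multiplication of $K_s$ by any measurable factor, even in $y$, that lies between two positive constants. By Theorem \ref{thm:fail}, it does not survive a change of the constant in the Gaussian upper bound.
\end{rem}

\end{document}
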